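\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[Spectral gap for convex potentials]{Spectral gap of the one-dimensional fractional Schr\"odinger operator with a convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the gap $\lambda_2-\lambda_1$ of $(-\Delta)^{\alpha/2}+V$ on an interval of length $L$, with zero exterior condition and an arbitrary convex potential $V$. No symmetry is assumed. For $\alpha$ close to $2$ we prove the fractional version of Lavine's theorem: the gap is smallest exactly when $V$ is constant. For every $\alpha\in(0,2)$ we prove that $\lambda_2-\lambda_1>\alpha\pi^\alpha3^{\alpha/2-1}L^{-\alpha}$, which settles the gap conjecture of Bao, Ruan, Shen and Sheng for this operator in dimension one. We also prove that $\lambda_2-\lambda_1\ge\frac12(\alpha\wedge1)(\lambda_1-\inf V)$ on every interval, bounded or not. The main tool is an identity for an eigenfunction divided by $x-z$, where $z$ is one of its zeros.
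\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper concerns the fundamental gap problem for the fractional Schr\"odinger operator with a convex potential in one dimension. We ask how small the gap can be and which potential makes it smallest. Our starting point is the uniform bound which Kaleta \cite{Ka} obtained for symmetric potentials.

We first fix the setting. Let $(X_t)_{t\ge0}$ be the symmetric $\alpha$-stable process in $\R$ with exponent $|\xi|^\alpha$, $\alpha\in(0,2)$, and let $\tau_J$ be its exit time from an open interval $J$. Denote by $\cW(J)$ the class of convex functions $V:J\to\R$ which tend to $+\infty$ at each infinite end of $J$. If $J$ is bounded, then $\cW(J)$ contains all convex functions, including those which blow up at the endpoints. The Feynman--Kac semigroup
$$
T_tf(x)=\mathbf{E}^x\Big[e^{-\int_0^tV(X_s)ds}f(X_t);\ \tau_J>t\Big]
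$$
corresponds to the closed form
$$
\cQ(f)=\cE(f)+\int_JVf^2,\qquad \cE(f)=\int_\R|\xi|^\alpha|\hat f(\xi)|^2d\xi .
$$
Its domain $\cD_V$ consists of the $f\in H^{\alpha/2}(\R)$ which vanish outside $J$ and satisfy $\int|V|f^2<\infty$. The Fourier transform is unitary, and the same formulas define the classical operator when $\alpha=2$. The spectrum consists of eigenvalues $\lambda_1<\lambda_2\le\dots$, with real orthonormal eigenfunctions $\varphi_1>0,\varphi_2,\dots$. We write
$$
\cG=\cG_\alpha(V)=\lambda_2-\lambda_1 .
$$
We put $I=(-1,1)$ and denote by $\Lambda=\Lambda_\alpha$ the first eigenvalue for $J=I$ and $V=0$.

For $\alpha=2$ the problem goes back to van den Berg \cite{vdB}. On an interval, constants minimize the gap among symmetric single-well potentials (Ashbaugh and Benguria \cite{AB}) and among convex potentials (Lavine \cite{L}). Andrews and Clutterbuck \cite{AC} proved the sharp bound for convex potentials in all dimensions.

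For $\alpha<2$ and $V=0$, gap estimates were obtained in \cite{BK,DK,Kw}. Kaleta \cite{Ka} proved that $\cG\ge C_\alpha|J|^{-\alpha}$ for symmetric differentiable single-well potentials and $\alpha\in(1,2)$. On the basis of asymptotics and computations, Bao, Ruan, Shen and Sheng \cite[Gap Conjecture I(ii)]{BRSS} conjectured an explicit bound for convex potentials. In dimension one it reads
\begin{equation}\label{eq:conj}
\cG_\alpha(V)\ge\frac{\alpha\pi^\alpha}{3^{1-\alpha/2}\,|J|^\alpha}.
\end{equation}
The closest earlier work is that of R. Chen \cite{C}. By a compactness argument he showed that $\cG\ge c\,(\lambda_1-\inf V)$ for convex $V$ on a bounded interval, with an unspecified $c=c(\alpha)>0$. He also showed that a convex potential of least gap exists, and he left open whether it is constant.

The proofs in \cite{AB,L} rest on the monotonicity of $\varphi_2/\varphi_1$, which comes from Sturm's theory. That theory is not available for $\alpha<2$. Indeed, Andrews and S. Chen \cite{ACh} found a bounded potential for which $\varphi_2$ changes sign twice.

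We now state our results. The first one does not involve the length of the interval.

\begin{theorem}\label{th:rel}
Let $\alpha\in(0,2)$, let $J$ be any open interval and let $V\in\cW(J)$. Then
$$
\lambda_2-\lambda_1\ge\frac{\alpha\wedge1}{2}\,\big(\lambda_1-\inf V\big).
$$
\end{theorem}

\begin{theorem}\label{th:expl}
Let $\alpha\in(0,2)$, let $J$ be bounded and let $V\in\cW(J)$. Then
$$
\lambda_2-\lambda_1\ge c_\alpha\Lambda_\alpha\Big(\frac{2}{|J|}\Big)^{\alpha},\qquad
c_\alpha=\begin{cases}2^{\alpha+1}\alpha/(4+\alpha),&0<\alpha\le1,\\[2pt] \frac54\alpha-\frac25,&1<\alpha<2.\end{cases}
$$
\end{theorem}

\begin{corollary}\label{cor}
Let $\alpha\in(0,2)$, let $J$ be bounded and let $V\in\cW(J)$. Then \eqref{eq:conj} holds with strict inequality. Moreover, $\cG_\alpha(V)\ge\frac14\cG_\alpha(0)$.
\end{corollary}

For example, when $\alpha=3/2$ Theorem \ref{th:expl} gives $\cG\ge6.6\,|J|^{-3/2}$. The constant of \cite{Ka}, for the class of potentials considered there, is about $1.3\cdot10^{-6}$.

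Our main result identifies the minimizer when $\alpha$ is close to $2$.

\begin{theorem}\label{th:sharp}
There is $\alpha_0<2$ with the following property. If $\alpha\in(\alpha_0,2)$, $J$ is bounded and $V\in\cW(J)$, then
\begin{equation}\label{eq:sharp}
\cG_\alpha(V)\ge\cG_\alpha(0),
\end{equation}
with equality only if $V$ is constant.
\end{theorem}

This answers the question of \cite{C} for $\alpha\in(\alpha_0,2)$. By the main theorem of \cite{C} it also has a planar consequence. For $(-\Delta)^s$ with $(\alpha_0-1)/2<s<1/2$, rectangles asymptotically minimize the gap among thin convex domains of given area and diameter.

Our proof does not give a value of $\alpha_0$, and we do not prove \eqref{eq:sharp} for $\alpha\le\alpha_0$. In that range we obtain it only up to the factor in Corollary \ref{cor}.

All of these results rest on the following inequality.

\begin{theorem}\label{th:key}
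Let $\alpha\in(0,2)$, $V\in\cW(J)$ and $\inf V=0$. There exist a number $h\in[0,\cG]$, a real eigenfunction $\varphi$ for $\lambda_2$, and $g\in\cD_V$ with $\|g\|_2=1$, such that $\varphi\le0$ a.e.\ on $\{V<h\}$ and
\begin{equation}\label{eq:key}
(1+\alpha)\,\cE(g)+2\int_JVg^2\le\lambda_2+h .
\end{equation}
\end{theorem}

For a smooth potential on $\R$, $g$ is a multiple of $\varphi(x)/(x-z)$ and $h=V(z)$, where $z$ is the zero of $\varphi$ at which $V$ is smallest. The identity behind \eqref{eq:key} is of Pohozaev type (compare \cite{RS,DFW}), but it corresponds to the singular vector field $1/(x-z)$. It needs no information on the number of zeros of $\varphi$.

Section 2 collects known facts and a convergence lemma. Section 3 treats eigenfunctions of smooth potentials. Theorems \ref{th:key} and \ref{th:rel} are proved in Section 4, Theorem \ref{th:expl} and Corollary \ref{cor} in Section 5, and Theorem \ref{th:sharp} in Section 6.

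\section{Preliminaries}

Potentials are extended by $+\infty$ outside their intervals. Adding a constant to $V$ does not change $\cG$. Replacing $V(x)$ by $\rho^\alpha V(\rho x)$ multiplies all eigenvalues by $\rho^\alpha$.

Let $\alpha<2$ and let $\nu(x)=\mathcal{A}_{-\alpha}|x|^{-1-\alpha}$ be the L\'evy density of $X$. Then $\cE(f)=\frac12\iint(f(x)-f(y))^2\nu(x-y)\,dx\,dy$. For $f,g\in H^{\alpha/2}(\R)$ with $fg=0$, this gives
\begin{equation}\label{eq:disj}
\cE(f,g)=-\iint f(x)g(y)\nu(x-y)\,dx\,dy,
\end{equation}
and the integral converges absolutely. Testing the equation of an eigenfunction $\varphi$ for $\lambda_2$ with its positive and negative parts, we get
\begin{equation}\label{eq:parts}
\cQ(\varphi^\pm)\le\lambda_2\|\varphi^\pm\|_2^2 .
\end{equation}
Both parts are nonzero, because $\varphi$ is orthogonal to $\varphi_1$.

The symmetric decreasing rearrangement satisfies $\cE(f^*)\le\cE(f)$, see \cite{AL}. Hence
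\begin{equation}\label{eq:FK}
\cE(f)\ge\Lambda\,(2/m)^\alpha\|f\|_2^2\qquad\text{if } |\{f\ne0\}|\le m .
\end{equation}
We shall use the bounds
\begin{equation}\label{eq:Lambda}
\Gamma(1+\alpha)\le\frac{(6-\alpha)\,\Gamma(3+\alpha)}{12+14\alpha}\le\Lambda\le(\pi/2)^\alpha .
\end{equation}
The first is elementary and the second is due to Dyda \cite{D}. The third follows from Jensen's inequality and the min--max principle. These also show that $\lambda_2\le\pi^\alpha$ for $V=0$ on $I$.

If $\|f\|_2=1$, the entropies of the densities $f^2$ and $|\hat f|^2$ add up to at least $\log(\pi e)$, see \cite{Be}. A density with first absolute moment $d$ has entropy at most $\log(2ed)$. Therefore
\begin{equation}\label{eq:unc}
\int|x|f^2\,dx\cdot\int|\xi||\hat f|^2\,d\xi\ge\frac{\pi}{4e}.
\end{equation}

Lavine's theorem \cite{L} states that $\cG_2(V)\ge3\pi^2/|J|^2$ for bounded convex $V$ on a bounded interval $J$, with equality only for constants.

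The next lemma is standard. A version for fixed $\alpha$ is in \cite{C}. We write $\cE_n$, $\cQ_n$, $\lambda_k^{(n)}$, $\varphi_k^{(n)}$ for the objects which belong to $(\alpha_n,V_n)$.

\begin{lemma}\label{lm:conv}
Let $\alpha_n\to\alpha$ in $(0,2]$, and let $V_n\in\cW(J_n)$ and $V\in\cW(J)$ be nonnegative. Assume that $V_n\to V$ locally uniformly in $J$, that $V_n\to\infty$ pointwise outside $\overline J$, and that $V_n(x)\ge c|x|-C$ with fixed $c,C>0$.
\begin{itemize}
\item[(i)] If $\|f_n\|_2=1$ and $\sup_n\cQ_n(f_n)<\infty$, then a subsequence converges in $L^2$ to some $f\in\cD_V$. Along it, $\cE(f)\le\liminf\cE_n(f_n)$ and $\int Vf^2\le\liminf\int V_nf_n^2$. If $\alpha>1$ and all $J_n\subset I$, the convergence is uniform.
\item[(ii)] For every $k$ we have $\lambda_k^{(n)}\to\lambda_k$. Along a subsequence, the $\varphi_k^{(n)}$ converge as in (i) to orthonormal eigenfunctions for the $\lambda_k$.
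\end{itemize}
\end{lemma}

\begin{proof}
(i) For each $\beta<\alpha/2$, the $f_n$ are eventually bounded in $H^\beta$, and $\int|x|f_n^2$ is bounded. This gives compactness in $L^2$. It gives compactness in $C(\overline I)$ when $\beta>1/2$ and the supports lie in $\overline I$. The two inequalities and the vanishing of $f$ outside $J$ follow from Fatou's lemma.

(ii) We first check that $C_c^\infty(J)$ is a core. Assume $0\in J$, and let $f\in\cD_V$. By convexity, $V(\rho x)\le V(x)+V(0)$ for $0<\rho<1$. Hence $f(\cdot/\rho)\to f$ in the form norm as $\rho\uparrow1$, and it remains to cut off and mollify.

Since $\cQ_n\to\cQ$ on $C_c^\infty(J)$, the min--max principle gives $\limsup\lambda_k^{(n)}\le\lambda_k$. By (i), the $\varphi_k^{(n)}$ have orthonormal subsequential limits $f_k$ with $\cQ(f_k)\le\liminf\lambda_k^{(n)}\le\lambda_k$. By induction on $k$, equality holds and $f_k$ is an eigenfunction for $\lambda_k$.
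\end{proof}

For $V\in\cW(J)$ with $\inf V=0$, put
\begin{equation}\label{eq:Wn}
W_n(x)=\inf_{y\in J}\big(V(y)+n|x-y|\big),\qquad x\in\R .
\end{equation}
These functions are convex and $n$-Lipschitz, have infimum $0$, and satisfy the assumptions of Lemma \ref{lm:conv}. Using their restrictions to $J$, we see that Lavine's inequality holds for all $V\in\cW(J)$.

\section{Properties of eigenfunctions}

In this section $\alpha\in(0,2)$ and $V$ is \emph{regular}. This means that $V\in\cW(\R)\cap C^\infty(\R)$, that $\min V=0$, and that all derivatives of $V$ of order at least one are bounded. We write $H=(-\Delta)^{\alpha/2}+V$.

\begin{lemma}\label{lm:reg}
Every eigenfunction $\varphi$ of $H$ belongs to $H^k(\R)$ for all $k$.
\end{lemma}

\begin{proof}
Suppose that $f\in\cD_V$ solves $(H-\lambda)f=F$ weakly, with $F\in H^1(\R)$. Denote difference quotients with step $\tau$ by a subscript. Since $V$ is Lipschitz, $f_\tau\in\cD_V$, and
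$$
(H-\lambda)f_\tau=F_\tau-V_\tau\,f(\cdot+\tau).
$$
The right side is bounded in $L^2$, so $\cQ(f_\tau)\le C(1+\|f_\tau\|_2^2)$. Splitting the frequencies at $|\xi|=M$ gives
$$
\|f_\tau\|_2^2\le M^2\|f\|_2^2+M^{-\alpha}\cE(f_\tau).
$$
Taking $M$ large, we see that $f_\tau$ is bounded in $\cD_V$. Hence $f'\in\cD_V$ and $(H-\lambda)f'=F'-V'f$. The new right side lies in $H^1$ if $F\in H^2$. Starting from $f=\varphi$ and $F=0$, we obtain the claim by induction.
\end{proof}

\begin{lemma}\label{lm:id}
Let $H\varphi=\lambda\varphi$ and $\varphi(z)=0$. Then $g(x)=\varphi(x)/(x-z)$ belongs to $\cD_V$, and
\begin{equation}\label{eq:id}
(1+\alpha)\,\cE(g)+\int\big(V(x)+(x-z)V'(x)\big)g^2(x)\,dx=\lambda\|g\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Assume $z=0$. By Lemma \ref{lm:reg}, $g$ is smooth and lies in every $H^k$. Also $xg\in L^2$ and $V=O(|x|)$, so $g\in\cD_V$.

We multiply the equation by $g'$ and integrate. Since $\hat\varphi=i\hat g'$, both $\hat g$ and $\hat g'$ are square integrable with every polynomial weight. The integral below is real, and so
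$$
\int g'\,(-\Delta)^{\alpha/2}\varphi=\int|\xi|^\alpha\xi\,\hat g'\,\overline{\hat g}\,d\xi
=\frac12\int|\xi|^\alpha\xi\,\big(|\hat g|^2\big)'d\xi=-\frac{1+\alpha}{2}\,\cE(g).
$$
Next, $x(V-\lambda)g^2=(V-\lambda)\varphi^2/x$ tends to $0$ at infinity. Therefore
$$
\int(V-\lambda)\varphi g'=\frac12\int x(V-\lambda)(g^2)'=-\frac12\int(V-\lambda+xV')g^2 .
$$
The two expressions add up to zero, which is \eqref{eq:id}.
\end{proof}

The next lemma shows that $\varphi_2$ has a zero near the bottom of the well.

\begin{lemma}\label{lm:slide}
Let $h$ be the minimum of $V$ on the zero set of $\varphi_2$. Then $h\le\lambda_2-\lambda_1$. After a possible change of sign, $\varphi_2<0$ on $\{V<h\}$.
\end{lemma}

\begin{proof}
The zero set is closed and nonempty, so $h$ is well defined. We may assume $h>0$. Then $\{V<h\}$ is a bounded interval $(p,q)$ which contains no zero of $\varphi_2$, and we choose the sign so that $\varphi_2<0$ on it.

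Write $\varphi_2^+=f_1+f_2$, with $f_1$ supported in $(-\infty,p]$ and $f_2$ in $[q,\infty)$. Both functions belong to $H^1$. Take $x_0\in(p,q)$ with $V(x_0)=0$, and move the two pieces to $x_0$:
$$
f(x)=f_1(x+p-x_0)+f_2(x+q-x_0).
$$
The moved pieces do not overlap, so $\|f\|_2=\|\varphi_2^+\|_2$. All distances between them decrease, so $\cE(f)\le\cE(\varphi_2^+)$ by \eqref{eq:disj}. By convexity,
$$
V(x+q-x_0)-V(x)\ge V(q)-V(x_0)=h\qquad\text{for }x\ge x_0 .
$$
In the same way, $V(x+p-x_0)-V(x)\ge h$ for $x\le x_0$. Together with \eqref{eq:parts}, these facts give
$$
\lambda_1\|f\|_2^2\le\cQ(f)\le\cQ(\varphi_2^+)-h\|f\|_2^2\le(\lambda_2-h)\|f\|_2^2 .\qedhere
$$
\end{proof}

\section{The key inequality}

\begin{proof}[Proof of Theorem \ref{th:key}]
First let $V$ be regular. Take $h$ and $\varphi=\varphi_2$ from Lemma \ref{lm:slide}, and let $z$ be a zero of $\varphi$ with $V(z)=h$. Convexity gives $(x-z)V'(x)\ge V(x)-h$. Inserting this into \eqref{eq:id} and normalizing $g$, we obtain \eqref{eq:key}.

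For general $V$, mollify the function \eqref{eq:Wn} at scale $n^{-2}$ and subtract the minimum. This gives regular potentials $V_n$ with $|V_n-W_n|\le1/n$, to which Lemma \ref{lm:conv} applies. Let $h_n$, $\varphi^{(n)}$ and $g_n$ be given by the first part of the proof. By \eqref{eq:key}, the energies $\cQ_n(g_n)$ are bounded.

Along a subsequence, $h_n\to h\in[0,\cG]$, while $g_n\to g$ and $\varphi^{(n)}\to\varphi$ in $L^2$ and a.e. Here $\varphi$ is an eigenfunction for $\lambda_2$. Inequality \eqref{eq:key} passes to the limit by Lemma \ref{lm:conv}. If $V(x)<h$, then $V_n(x)<h_n$ for large $n$, and so $\varphi^{(n)}(x)<0$. Hence $\varphi\le0$ a.e.\ on $\{V<h\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rel}]
Assume $\inf V=0$. The left side of \eqref{eq:key} is at least $(1+\alpha\wedge1)\lambda_1$. The right side is at most $\lambda_1+2\cG$.
\end{proof}

\section{Explicit lower bound}

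\begin{proof}[Proof of Theorem \ref{th:expl}]
We may assume $J=I$ and $\inf V=0$. Take $h,\varphi,g$ from Theorem \ref{th:key} and put
$$
\mu=\lambda_2-h,\qquad b=|\{\varphi>0\}|,\qquad a=2-b .
$$
Then $\lambda_1=\mu+h-\cG$ and $\lambda_2+h=\mu+2h$. Since $V\ge h$ a.e.\ on $\{\varphi>0\}$, it follows from \eqref{eq:parts} and \eqref{eq:FK} that
\begin{equation}\label{eq:ab}
\mu\ge\Lambda(2/b)^\alpha,\qquad \mu+h\ge\Lambda(2/a)^\alpha .
\end{equation}
Averaging these and using $a+b=2$, we get
\begin{equation}\label{eq:avg}
\mu+h/2\ge2^\alpha\Lambda .
\end{equation}

\smallskip\noindent\textbf{(Part 1)} Let $\alpha\le1$. By \eqref{eq:key}, $(1+\alpha)\lambda_1\le\lambda_2+h$. In other words,
$$
\alpha\mu\le(1+\alpha)\cG+(1-\alpha)h\le2\cG .
$$
Now \eqref{eq:avg} gives $\alpha2^\alpha\Lambda\le(2+\alpha/2)\cG$, which is the claim.

\smallskip\noindent\textbf{(Part 2)} Let $\alpha>1$. By \eqref{eq:key}, $(\alpha-1)\Lambda+2\lambda_1\le\lambda_2+h$. In other words,
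\begin{equation}\label{eq:mu}
2\cG\ge\mu+(\alpha-1)\Lambda .
\end{equation}
If $a\le2/3$, then $\mu\ge3^\alpha\Lambda-\cG\ge3\alpha\Lambda-\cG$ by \eqref{eq:ab}. Hence $3\cG\ge(4\alpha-1)\Lambda$, which is more than we need.

From now on let $a>2/3$, so that $b<4/3$. We show that
\begin{equation}\label{eq:116}
\mu\ge(11/6)^\alpha\Lambda .
\end{equation}
This suffices in view of \eqref{eq:mu}. Indeed, comparison with the tangent at $\alpha=3/2$ shows that $(11/6)^\alpha\ge\frac32\alpha+\frac15$. For $h=0$, \eqref{eq:116} follows from \eqref{eq:avg}, so let $h>0$.

The function $m(s)=|\{V<s\}|$ is positive and concave on $(0,\infty)$, and $m(h)\le a$. Hence $m(h+s)-m(h)\le as/h$ for $s>0$. Let $f=\varphi^+/\|\varphi^+\|_2$ and $d=\int|x|(f^*)^2$. Since $f$ vanishes on $\{V<h\}$,
$$
\int(V-h)f^2=\int_0^\infty\!\!\int_{V\ge h+s}f^2\,dx\,ds\ge\int_0^\infty\!\!\int_{|x|>as/(2h)}(f^*)^2\,dx\,ds=\frac{2hd}{a}.
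$$
Put
$$
t=\frac{4ed}{b},\qquad \tau=\frac{2b}{11a},\qquad Y=\Lambda(2/b)^\alpha .
$$
Since $2e<11/2$, we have $2hd/a\ge\tau ht$. By Jensen's inequality, \eqref{eq:unc} and \eqref{eq:Lambda},
$$
\cE(f)\ge\cE(f^*)\ge\Big(\frac{\pi}{4ed}\Big)^\alpha\ge Yt^{-\alpha}.
$$
Also $\cE(f)\ge Y$ by \eqref{eq:FK}. Using \eqref{eq:parts}, and $t^{-\alpha}\ge2-t$ for $t\le1$, we obtain
$$
\mu\ge Y\max(1,t^{-\alpha})+\tau ht\ge Y+\min(Y,\tau h).
$$

If the minimum equals $Y$, then $\mu\ge2(3/2)^\alpha\Lambda\ge2^\alpha\Lambda$. Otherwise $\mu-\tau h\ge Y$. We add to this $\tau$ times the second inequality in \eqref{eq:ab}. With $r=b/a$, Jensen's inequality gives
$$
\frac\mu\Lambda\ge\frac{(2/b)^\alpha+\tau(2/a)^\alpha}{1+\tau}
\ge\Big(\frac{2/b+2\tau/a}{1+\tau}\Big)^\alpha=\Big(1+\frac{11+2r^3}{r(11+2r)}\Big)^\alpha .
$$
The last fraction is at least $5/6$, because $12r^3-10r^2-55r+66>0$ for $r>0$. (The minimum of this cubic is about $1.41$, at $r\approx1.545$.) This proves \eqref{eq:116}.
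\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $J=I$, and put $\kappa=\log(\sqrt3\pi/2)\approx1.00089$. The right side of \eqref{eq:conj} equals $\frac\alpha3e^{\kappa\alpha}$. By Theorem \ref{th:expl} and \eqref{eq:Lambda}, it is enough to show that
$$
F(\alpha)=\log\frac{3c_\alpha}{\alpha}+N(\alpha)-\kappa\alpha>0,\qquad\text{where }
N(\alpha)=\log\frac{(6-\alpha)\Gamma(3+\alpha)}{12+14\alpha}.
$$
The function $N$ is convex on $[0,2]$, since $\log\Gamma$ is convex and $\alpha+6/7<6-\alpha$. To five decimals,
$$
\begin{array}{c|ccc}
\alpha&1&3/2&2\\ \hline
N&0.14310&0.46131&0.87547\\
N'&0.51766&0.74241&0.90612
\end{array}
$$

On $(0,1]$ the function $F$ is convex, with $F(1)>0.017$ and $0<F'(1-)<0.01$. Hence it is positive there.

On $(1,2)$ the term $\log(3c_\alpha/\alpha)=\log(\frac{15}4-\frac6{5\alpha})$ is concave. Replace $N$ by its tangent at $3/2$ on $[1,7/4]$, and by its tangent at $2$ on $[7/4,2]$. This gives two concave minorants of $F$. Their values at the endpoints exceed $0.025$, $0.015$ and $0.017$, $0.021$, respectively. Thus \eqref{eq:conj} holds strictly.

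For the second claim, let $\lambda_2^0$ be the second eigenvalue for $V=0$, and let $\theta=\alpha\wedge1$. Theorem \ref{th:rel} gives
$$
\cG_\alpha(V)\ge\frac{\theta}{2+\theta}(\lambda_2-\inf V)\ge\frac{\theta}{2+\theta}\lambda_2^0 .
$$
For $\alpha\ge1$ this exceeds $\cG_\alpha(0)/3$. For $\alpha<1$ we use $\Lambda/\lambda_2^0\ge\Gamma(1+\alpha)\pi^{-\alpha}\ge e^{-2\alpha}$. It gives
$$
\cG_\alpha(0)\le(1-e^{-2\alpha})\lambda_2^0\le\frac{4\alpha}{2+\alpha}\lambda_2^0 .\qedhere
$$
\end{proof}

\section{The sharp bound}

We follow Lavine's plan \cite{L}: first show that a minimizer is affine, then that its slope is zero. Theorem \ref{th:rel} provides compactness uniformly as $\alpha\to2$. The difficulty is that a convex potential can be arbitrarily large in a thin layer at the boundary, where a perturbation argument gives no information. There we use a maximum principle which is insensitive to the size of $V$.

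\begin{lemma}\label{lm:comp}
Let $\alpha_n\in[3/2,2)$ and $\alpha_n\to\alpha$. Let $V_n\in\cW(I)$ satisfy $\inf V_n=0$ and $\sup_n\cG_{\alpha_n}(V_n)<\infty$. Then a subsequence satisfies the assumptions of Lemma \ref{lm:conv}, with some nonempty $J\subset I$ and some $V\in\cW(J)$.
\end{lemma}

\begin{proof}
By Theorem \ref{th:rel}, $\lambda_1^{(n)}\le M$ for some $M$. So the ground states are bounded in $H^{3/4}$, and hence uniformly bounded. The interval $\{V_n\le2M\}$ carries at least half of their $L^2$ mass, so its length is bounded below.

Pass to a subsequence along which these intervals contain a fixed interval $J_0$, and $V_n$ converges in $[0,\infty]$ at every rational point of $I$. Let $J$ be the interior of the convex hull of the rational points with a finite limit. By convexity, the $V_n$ are locally bounded in $J$, and so they converge locally uniformly there.

If $x\in I\setminus\overline J$, then $V_n(x)\to\infty$. Otherwise a subsequence would be bounded at all rational points between $x$ and $J_0$.
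\end{proof}

Fix $\alpha\in[3/2,2)$ and apply the lemma to a minimizing sequence for $\cG_\alpha$ on $\cW(I)$. The infimum is positive and is attained by the limit $V\in\cW(J)$. Moreover $J=I$, since otherwise rescaling $J$ onto $I$ would lower the gap. Thus a minimizer exists, as was shown in \cite{C}.

For $V\in\cW(I)$ we put
$$
\sigma=\varphi_2^2-\varphi_1^2,\qquad \Psi(r)=\int_r^1(x-r)\sigma(x)\,dx .
$$

\begin{lemma}\label{lm:first}
Let $\alpha\in(0,2]$ and let $V$ minimize $\cG_\alpha$ on $\cW(I)$. Then $\int x\sigma=0$. If $\Psi>0$ on $I$, then $V$ is affine.
\end{lemma}

\begin{proof}
Let $q$ be bounded. Since $\lambda_1$ is simple, $\lambda_1(V+\varepsilon q)=\lambda_1+\varepsilon\int q\varphi_1^2+O(\varepsilon^2)$. By the variational principle for $\lambda_1+\lambda_2$, this sum changes by at most $\varepsilon\int q(\varphi_1^2+\varphi_2^2)$. Hence
$$
\cG(V+\varepsilon q)\le\cG(V)+\varepsilon\int q\sigma+O(\varepsilon^2).
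$$
So $\int q\sigma\ge0$ whenever $V+\varepsilon q$ is convex for small $\varepsilon>0$. Taking $q=\pm x$ gives the first claim.

For a compact set $K\subset I$, we may also take $q(x)=-\int_K(x-r)^+\,V''(dr)$. This gives $\int_K\Psi\,dV''\le0$. If $\Psi>0$, then the measure $V''$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
By scaling, let $J=I$. Suppose the theorem is false. Then there are $\alpha_n\uparrow2$ and nonconstant $V_n\in\cW(I)$ with $\inf V_n=0$ and
\begin{equation}\label{eq:contra}
\cG_{\alpha_n}(V_n)\le\cG_{\alpha_n}(0).
\end{equation}
We may take $V_n$ to be a minimizer. Indeed, either constants are not minimizers, or the given $V_n$ is already a minimizer by \eqref{eq:contra}.

\smallskip\noindent\emph{(Step 1) The limit is zero.} By Lemmas \ref{lm:comp} and \ref{lm:conv}, along a subsequence $V_n\to V\in\cW(J')$, where $J'\subset I$ and $\cG_2(V)\le3\pi^2/4$. Lavine's inequality forces $J'=I$ and shows that $V$ minimizes $\cG_2$.

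The limit $V$ might be unbounded, so we repeat the first half of Lavine's argument. The Wronskian $\omega=\varphi_1\varphi_2'-\varphi_2\varphi_1'$ satisfies $\omega'=-\cG\varphi_1\varphi_2$. Its limits at $\pm1$ are zero, because $\omega/(1-x^2)$ is integrable by Hardy's inequality. By Courant's theorem $\varphi_2$ changes sign once. Hence $\omega$ has a constant sign and $\varphi_2/\varphi_1$ is strictly monotone.

It follows that $\Psi''=\sigma$ is negative on an interval and positive outside its closure. Also $\Psi=\Psi'=0$ at $\pm1$, since $\int\sigma=\int x\sigma=0$. Therefore $\Psi>0$ on $I$, and $V$ is affine by Lemma \ref{lm:first}. By the equality case of Lavine's theorem, $V$ is constant.

Thus the $V_n$ converge locally uniformly to a constant, which is $0$ after we normalize their infima along the affine sequence obtained below; only its constancy is used before then. By Lemma \ref{lm:conv}, $\lambda_2^{(n)}$ is bounded. With a suitable choice of signs, uniformly on $\overline I$,
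\begin{equation}\label{eq:unif}
\varphi_1^{(n)}\to\cos\frac{\pi x}2,\qquad\varphi_2^{(n)}\to\sin\pi x,\qquad\Psi_n\to\frac1{\pi^2}\cos^4\frac{\pi x}2 .
\end{equation}

\smallskip\noindent\emph{(Step 2) $V_n$ is affine for large $n$.} Let $M=\sup_n\lambda_2^{(n)}$. Fix $r_0\in(9/10,1)$ so close to $1$ that
$$
\frac15\log\frac1{3(1-r_0)}>625\qquad\text{and}\qquad\frac{2}{1-r_0}>M .
$$
Put $v=\varphi_2^{(n)}-\frac32\varphi_1^{(n)}$. We claim that $v\ge0$ on $(r_0,1)$ for large $n$.

The limit of $v$ is $\cos\frac{\pi y}2\,(2\sin\frac{\pi y}2-\frac32)$, which is at least $(\sqrt3-\frac32)(1-y)$ on $[2/3,1]$. So for large $n$ we have $|v|\le3$ on $I$ and $v(y)\ge(1-y)/5$ on $[2/3,r_0]$. For $x\in(r_0,1)$ this gives
\begin{equation}\label{eq:far}
\int_{-1}^{r_0}\frac{v(y)\,dy}{(x-y)^{1+\alpha_n}}\ge\frac15\int_{2/3}^{r_0}\frac{dy}{1-y}-3\cdot\frac53\cdot5^3>0 .
\end{equation}

Let $\psi=v^-\mathbf 1_{(r_0,1)}$. Since $v>0$ near $r_0$, we have $\psi\in\cD_{V_n}$. The eigenvalue equations give
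$$
\cQ_n(v,\psi)+\lambda_2^{(n)}\|\psi\|_2^2=\tfrac32\big(\lambda_2^{(n)}-\lambda_1^{(n)}\big)\int\varphi_1^{(n)}\psi\ge0 .
$$
On the other hand, $(v+\psi)\psi=0$. The function $v+\psi$ equals $v$ on $(-1,r_0)$ and is nonnegative on $(r_0,1)$. So \eqref{eq:disj} and \eqref{eq:far} show that $\cQ_n(v+\psi,\psi)\le0$. Subtracting, we obtain
$$
\cQ_n(\psi)\le\lambda_2^{(n)}\|\psi\|_2^2\le M\|\psi\|_2^2 .
$$
But $V_n\ge0$ and $\Lambda_{\alpha_n}\ge1$, so \eqref{eq:FK} gives $\cQ_n(\psi)\ge\frac{2}{1-r_0}\|\psi\|_2^2$. Hence $\psi=0$, and the claim follows.

Consequently $\sigma_n\ge\frac54(\varphi_1^{(n)})^2$ on $(r_0,1)$, and so $\Psi_n>0$ on $[r_0,1)$. By Lemma \ref{lm:first} we also have $\Psi_n(r)=\int_{-1}^r(r-x)\sigma_n(x)\,dx$. The same argument, applied to $V_n(-x)$, therefore gives $\Psi_n>0$ on $(-1,-r_0]$. On $[-r_0,r_0]$, positivity for large $n$ follows from \eqref{eq:unif}.

By Lemma \ref{lm:first}, $V_n$ is affine. Its slope $a_n$ is nonzero, and $a_n\to0$ by Step 1.

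\smallskip\noindent\emph{(Step 3) Small slopes increase the gap.} The function $G_n(a)=\cG_{\alpha_n}(ax)$ is even. By Lemma \ref{lm:conv}, the first three eigenvalues are distinct when $(\alpha,a)$ is near $(2,0)$. Put $x_{jk}=\int x\varphi_j\varphi_k$. Second order perturbation theory \cite{Kato} gives
$$
\frac{d^2\lambda_j}{da^2}=2\sum_{k\ne j}\frac{x_{jk}^2}{\lambda_j-\lambda_k},\qquad j=1,2 .
$$
By Bessel's inequality, it follows that
$$
G_n''(a)\ge\frac{4x_{12}^2}{\lambda_2-\lambda_1}-\frac{2\big(\|x\varphi_2\|_2^2-x_{12}^2\big)}{\lambda_3-\lambda_2}.
$$
By Lemma \ref{lm:conv}, the right side is continuous at $(\alpha,a)=(2,0)$. At that point $\lambda_k=k^2\pi^2/4$, $x_{12}^2=(32/(9\pi^2))^2>1/8$ and $\|x\varphi_2\|_2^2<1/3$. So its value there exceeds
$$
\frac4{\pi^2}\Big(\frac43\cdot\frac18-\frac25\cdot\frac5{24}\Big)=\frac1{3\pi^2}>0 .
$$
Hence, for large $n$, $G_n$ is even and strictly convex on $[-|a_n|,|a_n|]$. Thus $G_n(a_n)>G_n(0)$, which contradicts \eqref{eq:contra}.
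\end{proof}

\end{document}
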